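\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sym}{\mathrm{Sym}^2}

\title{Tight Analytic Surfaces in Four-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, by means of projective duality, that a closed tight real analytic
surface spanning $\R^4$ is either a torus or a projection of the Veronese surface.
This settles the nonorientable case of a classification begun by Thorbergsson.
\end{abstract}

\maketitle

\section{Statement of the Classification}

An immersion of a closed surface in $\R^N$ is {\em tight} if its total absolute
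curvature is as small as the topology allows. Equivalently, the preimage of every
closed halfspace is connected \cite{BK, CR}. It is {\em substantial} if its image lies
in no hyperplane. Kuiper \cite{Kui} proved that a smooth substantial tight surface has
$N \leq 5$, and that for $N=5$ it is projectively equivalent to the Veronese surface.
For $N=4$ there are smooth examples with arbitrarily many handles \cite[\S 1.3]{BK}.
Thorbergsson \cite{Tho} discovered that analytic surfaces behave differently: the only
{\em orientable} surface with a substantial tight analytic immersion in $\R^4$ is the torus.
Niebergall \cite{Nie} treated highly connected manifolds of dimension $2k$, assuming
that the $k$-th Stiefel--Whitney class vanishes. For surfaces, that assumption is again
orientability. As far as we know, the nonorientable case has remained open.
In this article we determine both the surfaces and the immersions that occur in it.

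From now on, $M$ is a closed connected surface and $f : M \to \R^4$ is a substantial
tight real analytic immersion. One nonorientable example is classical.
Let $V_d$ be the space of real binary forms of degree $d$, and let $L$ be a linear
form on $V_4$ that is positive on nonzero squares. The {\em projected Veronese surface} is
\begin{equation}
\label{eq:veronese}
\PP(V_2) \,\longrightarrow\, \{L=1\} \simeq \R^4, \qquad Q \,\longmapsto\, Q^2/L(Q^2).
\end{equation}
Different choices of $L$ give projectively equivalent surfaces.
Our main result says that there are no other nonorientable examples.

\begin{theorem}
\label{thm:main}
Let $f : M \to \R^4$ be a substantial tight real analytic immersion of a closed
connected surface. Then one of the following holds:
\begin{itemize}
\item[(a)] $M$ is a torus, and $f(M)$ lies in the boundary of its convex hull;
\item[(b)] $M$ is the projective plane, and $f$ equals \eqref{eq:veronese} for some $L$,
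up to an analytic diffeomorphism of $M$ and an affine transformation of $\R^4$.
\end{itemize}
\end{theorem}

In particular, the Klein bottle and all surfaces of negative Euler characteristic are
excluded. We do not use the theorem of \cite{Tho}, which is recovered along the way.
Together with Kuiper's theorem, we obtain the complete list in codimension at least two.

\begin{corollary}
A closed connected surface has a substantial tight analytic immersion in $\R^N$, $N \geq 4$,
if and only if it is the torus and $N=4$, or it is the projective plane and $N \in \{4,5\}$.
In the last two cases the image is unique up to projective transformations.
\end{corollary}

The proof rests on the following notions. We regard $\R^4$ as an affine hyperplane, not
through the origin, in $V = \R^5$. Each $h \in V^*$ gives a height function $h \cdot f$.
We extend $f$ to a holomorphic immersion of a connected complexification $M_\C$ of $M$
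\cite{WB}, which we shrink when convenient. For $q \in M_\C$ we set
$$ N_q \,=\, \{\, h \in V^*_\C \,:\, h \cdot f(q) = 0, \ h \cdot df(q) = 0 \,\}. $$
This space has dimension two. For $h \in N_q$, let $\II_h$ be the Hessian of $h \cdot f$ at $q$.
We call $q$ {\em regular} if the quadratic form $h \mapsto \det \II_h$ on $N_q$ has two
distinct roots. These roots $H_1 = [h_1]$ and $H_2 = [h_2]$ are the {\em binormals} at $q$.
They are points of the dual space $\PP^\vee = \PP(V_\C^*)$. The forms $\II_{h_1}$ and
$\II_{h_2}$ have rank one, and their kernels are different. A regular point of $M$ is
{\em hyperbolic} if its binormals are real, and {\em elliptic} if they are complex conjugate.

We shall see that the binormals sweep out only a curve in $\PP^\vee$, and that the points
of $f(M)$ are hyperplanes bitangent to that curve. Varieties of multiply tangent
hyperplanes were used by Ranestad and Sturmfels \cite{RS} to describe the boundary of a
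convex hull, and we apply their construction in the dual space. Near a hyperbolic point this
structure comes from the known analysis of top-sets \cite{Kui, LP, Tho}. Our task is to
continue it through the singular points and into the interior of the convex hull,
and then to identify the curve.

Section 2 shows the dual curve in the two cases of Theorem \ref{thm:main}.
Section 3 contains the proof. The examples in Section 4 explain why the
theorem has no local or smooth version.

\section{Two Basic Examples}

\subsection{Products of ovals}
Let $\alpha$ and $\beta$ be closed convex analytic plane curves of positive curvature.
The torus $f(s,t) = (\alpha(s),\beta(t))$ is tight, and all its points are hyperbolic.
One binormal at $(s,t)$ is the product of the tangent line of $\alpha$ at $s$ with $\R^2$.
The other is the product of $\R^2$ with the tangent line of $\beta$ at $t$.
So the binormals form two closed real curves, and $M$ is their product.
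These curves need not be algebraic.

\subsection{Squares of binary quadrics}
The map \eqref{eq:veronese} is an embedding, and it is substantial because the squares
span $V_4$. The preimage of a closed halfspace is the subset of $\PP(V_2)$ where some
ternary quadratic form is nonnegative. Such a set is connected, so the embedding is tight.

Suppose that $Q$ has distinct roots $z,w \in \C\PP^1$. The tangent space of the cone of squares
at $Q^2$ is $Q \cdot V_2$. Hence $N_Q$ is spanned by the evaluations $\gamma(z)$ and
$\gamma(w)$ of binary quartics at these roots, and they are the two binormals.
The curve $\gamma$ is a rational normal quartic. The surface $M$ consists of the real
unordered pairs of points on it. Pairs of distinct real points are hyperbolic, and they form
a M\"obius band. Pairs of nonreal conjugate points are elliptic, and they form a disk.
In their Pl\"ucker embeddings, the curve of tangent lines of $\gamma$ and the curve of
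osculating planes of $\gamma$ both have degree $6$. The equality of these two degrees will be
the key to the general case.

\section{Proof of the Classification}

The proof has four parts. We first construct the dual curve at regular points.
Next we show that $M$ is a component of the real locus of its symmetric square.
Either $M$ is then a product of two circles, or the curve is algebraic.
In the second case, we show that its real part is convex and that the two degrees
just mentioned agree. Finally, a count in the style of Klein forces the curve
to be a rational normal quartic.

Tightness enters through two immediate consequences of the definition:
\begin{itemize}
\item[(T1)] If $h \cdot f$ has a strict local minimum $0$ at $q \in M$, then
$h \cdot f > 0$ on $M \setminus \{q\}$.
\item[(T2)] If $h \cdot f \geq 0$ on $M$, then its zero set is connected.
\end{itemize}

\subsection{The dual curve}
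If $h$ is a local section of the bundle $N$ and $v$ is a tangent vector, then
differentiating the equations for $N$ gives
\begin{equation}
\label{eq:dh}
(\partial_v h) \cdot f \,=\, 0, \qquad (\partial_v h) \cdot df \,=\, -\II_h(v, \,\cdot\,).
\end{equation}
The ideas in the next lemma go back to Kuiper \cite{Kui} and to Little and Pohl \cite{LP}.

\begin{lemma}
\label{lem:rank}
Hyperbolic points exist. At a hyperbolic point $q$, both binormals support $f(M)$, and
$f^{-1}(f(q)) \cap M = \{q\}$. Near every regular point of $M_\C$, the map $H_i$ has rank one,
and the kernel of its differential is the kernel of $\II_{h_i}$.
\end{lemma}

\begin{proof}
Near a point of $f(M)$ farthest from the origin of $\R^4$, each real pencil $\{\II_h\}$ contains a
definite form. If $h \mapsto \II_h$ is injective at one of these points, then that point is
hyperbolic. Otherwise, there is a nowhere zero real local section $h$ with $\II_h = 0$.
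In local coordinates $(a,b)$, its derivatives $h_a, h_b$ lie in $N$ by \eqref{eq:dh}.
Differentiating $h \cdot df_a = h \cdot df_b = 0$ gives
$\II_{h_a}(\partial_b,\cdot\,) = \II_{h_b}(\partial_a,\cdot\,)$. The forms $\II_{h_a}$ and $\II_{h_b}$
are multiples of one definite form, so both vanish. Thus $h_a$ and $h_b$ are multiples of $h$.
The hyperplane $[h]$ is then constant, and by analyticity it contains $f(M)$. This is a contradiction.

At a hyperbolic point $q$, choose real $h_1,h_2$ with positive semidefinite Hessians.
By (T1), every positive combination of $h_1 \cdot f$ and $h_2 \cdot f$ is positive on
$M \setminus \{q\}$. This proves the second assertion.

By \eqref{eq:dh}, the kernel of $dH_1$ is contained in that of $\II_{h_1}$, so $H_1$ has
rank at least one. Near a hyperbolic point, choose coordinates $(a,b)$ such that
$\partial_b$ spans the kernel of $\II_{h_1}$. Then $\partial_b h_1 \in N$, and
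differentiating $h_1 \cdot f_{bb} = 0$ gives
$$ \partial_b h_1 \cdot f_{bb} \,=\, - h_1 \cdot f_{bbb} \,=\, 0 . $$
The last equality holds because a nonnegative function cannot vanish to order exactly three.
Since $h_2 \cdot f_{bb} \neq 0$, the vector $\partial_b h_1$ is a multiple of $h_1$.
So $H_1$, and likewise $H_2$, has rank one on an open subset of $M$. The regular points form the
complement of a proper analytic subset of $M_\C$. That complement is connected, and the
last assertion follows by analytic continuation.
\end{proof}

Let $\B$ be the set of all {\em branches} in $\PP^\vee$, that is, germs of irreducible analytic
curves. Each branch has an injective parametrization by a disk, and every point of
that disk determines a branch. With these disks as charts, $\B$ is a one-dimensional
complex manifold with uncountably many components. It is Hausdorff by the identity theorem.
It carries a complex conjugation $z \mapsto \bar z$ and a holomorphic map
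$\gamma : \B \to \PP^\vee$ that sends a branch to its center. We also write $\gamma$ for local lifts
to $V_\C^*$. The tangent line of the branch $z$ is a two-dimensional subspace $T_z \subset V_\C^*$.
We represent it locally by a nowhere zero holomorphic $\eta(z) \in \wedge^2 V_\C^*$.
After identifying $\wedge^4 V^*$ with $V$, the hyperplane spanned by two skew tangent lines is
$$ X(z,w) \,=\, [\,\eta(z) \wedge \eta(w)\,] \,\in\, \PP(V_\C). $$
This is a meromorphic map on each component of the smooth surface $\Sym \B$ on which
the wedge product is not identically zero.

For a regular point $q$, let $z_i(q) \in \B$ be the smooth branch swept out by $H_i$ near $q$, and put
$$ \zeta(q) \,=\, \{z_1(q), z_2(q)\} \,\in\, \Sym \B. $$
The vectors $\gamma(z_1),\gamma(z_2)$ span $N_q$. By \eqref{eq:dh}, we have $\gamma'(z_i) \cdot f = 0$,
and the two forms $\gamma'(z_i) \cdot df$ are nonzero with different kernels.
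Hence the four vectors $\gamma(z_i), \gamma'(z_i)$ are linearly independent and annihilate $f(q)$.
This is the biduality relation
\begin{equation}
\label{eq:bidual}
[f] \,=\, X \circ \zeta \qquad \hbox{and} \qquad T_{z_i} \cap N_q \,=\, \C\,\gamma(z_i)
\qquad \hbox{at regular points.}
\end{equation}
If $D_1,D_2$ are vector fields with $D_i z_i = 0$, then $\II_h(D_1,D_2) = 0$ for $h = h_1$ and $h = h_2$.
Since $f$ takes values in an affine hyperplane, this means that
\begin{equation}
\label{eq:net}
D_1 D_2 f \ \hbox{ lies in the image of } \, df .
\end{equation}

\subsection{The surface as a symmetric square}
We now turn to the points that are not regular.

\begin{lemma}
\label{lem:extend}
The map $\zeta$ extends holomorphically to a neighborhood of $M$ in $M_\C$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a neighborhood of $p \in M$. The closure in $\Omega \times \PP^\vee$ of
the set of pairs $(q,H_i(q))$, with $q$ regular, is a union of components of the analytic set
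$\{(q,[h]) : h \in N_q, \,\det \II_h = 0\}$. Let $Y$ be its normalization.
The projection $Y \to \Omega$ is proper and generically two-to-one. The projection
$H : Y \to \PP^\vee$ has rank at most one at smooth points, and it is nowhere locally constant.

Let $A \subset Y$ be an irreducible curve germ at a point $y$, and suppose that $H$ is not constant on $A$.
At a general point of $A$, the surface $Y$ is smooth and $H$ has constant rank one, so
$H$ maps a neighborhood of that point into $H(A)$. Since the germ $(Y,y)$ is irreducible,
$H$ maps all of $(Y,y)$ into the branch $H(A)$.

Suppose that the fiber of $Y$ over $p$ contains a curve. Then $H$ maps that curve onto the line
$\PP(N_p)$, and so it maps an open subset of $Y$ into this line. Hence one of the spaces $T_{z_i(q)}$ equals $N_p$
for an open set of regular points $q$. Then $N_p$ annihilates $f$ identically, which is impossible.
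So the fiber is finite, and after shrinking $\Omega$ the map $Y \to \Omega$ is a branched double cover.

At each point $y$ over $p$ we can choose a germ $A$ as above. By normality,
$H$ lifts to a holomorphic map $(Y,y) \to \B$. The values of these lifts over a regular
point $q$ near $p$ are $z_1(q)$ and $z_2(q)$. Thus $\zeta$ is bounded near $p$ in a chart of $\Sym \B$,
and Riemann's extension theorem applies.
\end{proof}

\begin{lemma}
\label{lem:line}
If $\zeta$ is constant on an irreducible curve $Z \subset M_\C$, then $f(Z)$ lies in a line.
\end{lemma}

\begin{proof}
Choose coordinates $(a,b)$ at a general point of $Z$ such that $Z = \{a=0\}$. On $\B$ we use
coordinates centered at the points of $\zeta(Z)$. The functions $z_1,z_2$ are
holomorphic in $(\tau,b)$, where $\tau^2 = a$, and each is a unit times a positive power of $\tau$.
Therefore $z_i$ is annihilated by a vector field
$$ D_i \,=\, \partial_b + c_i(\tau,b)\, a\, \partial_a $$
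with $c_i$ holomorphic. Since $2a\partial_a = \tau \partial_\tau$, these fields preserve
the ideal generated by any power of $\tau$. As $f$ is an immersion, \eqref{eq:net} gives
$$ D_1 D_2 f \,=\, \alpha f_a + \beta f_b $$
with $\alpha,\beta$ holomorphic in $(\tau,b)$. Let $h$ be the constant value of $\gamma(z_1)$ on $Z$.
The function $\phi = h \cdot f$ vanishes on $Z$, but not identically, so it is a unit times $a^j$
with $j \geq 1$. Both $D_1D_2\phi$ and $\phi_b$ are divisible by $a^j$, while $\phi_a$ is a unit times $a^{j-1}$.
Hence $a$ divides $\alpha$. On $Z$ our equation becomes $f_{bb} = \beta f_b$, and so $f(Z)$ is straight.
\end{proof}

\begin{lemma}
\label{lem:diffeo}
The map $\zeta$ is locally biholomorphic at every point of $M$. It maps $M$ diffeomorphically onto
a connected component $\Sigma$ of the real locus of $\Sym \B$.
\end{lemma}

\begin{proof}
We use two standard facts \cite[Chapter III]{BHPV}. A normal surface has a unique minimal resolution.
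A proper bimeromorphic holomorphic map of smooth surfaces is, locally over the target,
a finite composition of blow-ups of points.

Fix $p \in M$. Let $S$ be a small neighborhood of $\zeta(p)$, invariant under conjugation, such that $X$ is holomorphic on
$S \setminus \{\zeta(p)\}$. Let $G \subset S \times \PP(V_\C)$ be the closure of the graph of $X$,
and let $\tilde S$ be the minimal resolution of the normalization of $G$. Conjugation acts on $\tilde S$, and
$\rho : \tilde S \to S$ is a composition of blow-ups over $\zeta(p)$.
By \eqref{eq:bidual}, the map $(\zeta,[f])$ embeds a neighborhood of $p$ in $G$. Its image is a smooth
local component of $G$. We may therefore identify that neighborhood with an open subset of $\tilde S$,
in such a way that $\zeta = \rho$.

Suppose that $\rho$ is not an isomorphism. Then $p$ lies on the exceptional fiber, which is a tree
of smooth curves with normal crossings. Conjugation preserves the curve created by the first
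blow-up, and hence it preserves distances from that curve in the tree. So it cannot exchange two curves that meet.
It follows that $p$ lies on an exceptional curve $Z$ which is invariant under conjugation.
Thus $Z \cap M$ contains an arc, and by Lemma~\ref{lem:line} this arc is mapped to a line segment.

Prolong the arc as far as possible over that line. Since $f(M)$ is bounded, the prolonged arc has finite length in the
induced metric, so it converges to an endpoint in $M$. Near the endpoint, $f$ is an embedding onto
the zero set of some analytic functions. These vanish on a segment of the line, and so they vanish beyond
the endpoint. This contradicts maximality. Hence $\rho$ is an isomorphism.

Since $M$ is compact and $\zeta$ commutes with conjugation, $\zeta$ is a covering of a component
$\Sigma$ of the real locus. If $q$ is hyperbolic and $\zeta(q') = \zeta(q)$, then $f(q') = f(q)$ by
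\eqref{eq:bidual} and continuity. Lemma~\ref{lem:rank} gives $q'=q$, so the covering has degree one.
\end{proof}

A real point of $\Sym \B$ is a pair of real branches or a pair of conjugate branches.
This leaves two possibilities for $\Sigma$. The first is that $\Sigma$ is the product of two different
components of the real curve $\B(\R)$. These are compact, so $M$ is a torus. All regular points of $M$
are then hyperbolic. They are dense, and they lie on supporting hyperplanes. This is case (a) of
Theorem~\ref{thm:main}.

We assume the second possibility for the rest of this section. For some component $C$ of $\B$,
\begin{equation}
\label{eq:sigma}
\Sigma \,=\, \bigl\{ \{z,\bar z\} : z \in C \bigr\} \,\cup\,
\bigl\{ \{s,t\} : s,t \hbox{ in the same component of } C(\R) \bigr\}.
\end{equation}
Since hyperbolic points exist, $C(\R)$ is not empty, and $C$ is invariant under conjugation.
The map $z \mapsto \{z,\bar z\}$ is proper, so $C$ is compact. Thus $\gamma : C \to \PP^\vee$ is
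the normalization of a real algebraic curve. This curve spans $\PP^\vee$, because $X$ is not constant.

\subsection{Properties of the algebraic curve}
We identify a neighborhood of $M$ with a neighborhood of $\Sigma$, and we write $f = f(z,w)$.
Let $\tilde \Sigma$ be the preimage of $\Sigma$ in $C \times C$, and let $\Delta$ be the diagonal.
Near $\tilde\Sigma$ and off $\Delta$, the vectors $f,f_z,f_w$ are linearly independent.
The vector $f(z,w)$ is annihilated by $T_z$ and $T_w$. Let $\gamma(z),\lambda(z)$ be a local
holomorphic basis of $T_z$. Differentiation gives
\begin{equation}
\label{eq:fz}
\gamma(z) \cdot f_z = 0, \qquad T_w \cdot f_z = 0, \qquad \lambda(z) \cdot f_z = -\lambda'(z) \cdot f .
\end{equation}

A general point $\{s,t\} \in \Sigma$ with $s,t$ real is hyperbolic. By Lemma \ref{lem:rank} and continuity,
$\gamma(t)$ supports $f(M)$ for every $t \in C(\R)$. We fix an interior point $x_0$ of the convex
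hull of $f(M)$, and we scale $\gamma$ near $C(\R)$ so that $\gamma \cdot x_0 = 1$.
Then $\gamma(t) \cdot f \geq 0$ on $M$.

\begin{lemma}
\label{lem:positive}
If $t \in C$ is real and $z \in C$ is not real, then $\gamma(t) \cdot f(z,\bar z) > 0$.
In particular, $\gamma(t) \notin T_z$.
\end{lemma}

\begin{proof}
By \eqref{eq:net}, the function $\phi(z) = \gamma(t) \cdot f(z,\bar z)$ satisfies an equation
$\phi_{z \bar z} = \alpha \phi_z + \bar \alpha \phi_{\bar z}$ with analytic coefficients off $C(\R)$.
Hopf's maximum principle \cite[Theorem 3.5]{GT} says that a solution with an interior minimum is constant
near that point. A zero of $\phi$ would thus force $\gamma(t) \cdot f$ to vanish identically.
\end{proof}

\begin{lemma}
\label{lem:base}
Write $\eta(z) \wedge \eta(w) = \kappa(z,w) f(z,w)$. Then $\kappa$ is a unit at each point of
$\tilde \Sigma \setminus \Delta$, and it is a unit times $(w-z)^4$ at each point of $\tilde\Sigma \cap \Delta$.
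\end{lemma}

\begin{proof}
The function $\kappa$ is holomorphic. Writing $\gamma \wedge \gamma' = \nu\, \eta$, we have the Taylor expansion
\begin{equation}
\label{eq:taylor}
\eta(z) \wedge \eta(w) \,=\, \frac{(w-z)^4}{12\,\nu(z)^2}\,
(\gamma \wedge \gamma' \wedge \gamma'' \wedge \gamma''')(z) \,+\, O\bigl((w-z)^5\bigr).
\end{equation}
So $\kappa$ has order four along $\Delta$. It suffices to show that $\kappa$ vanishes on no
other irreducible curve germ $E$ at a point of $\tilde \Sigma$.

At a general point of such a germ, $T_z$ meets $T_w$. If $\gamma(z) \notin T_w$ and $\gamma(w) \notin T_z$,
then \eqref{eq:fz} shows that the three-dimensional space $T_z + T_w$ annihilates $f$, $f_z$ and $f_w$.
This is impossible in a space of dimension five. By symmetry, we may assume that $\gamma(z) \in T_w$ along $E$.
This condition is algebraic, so it holds on an irreducible algebraic curve $E' \neq \Delta$ in $C \times C$.
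Neither coordinate is constant on $E'$, since $\gamma(C)$ is not a line and its tangent lines are not concurrent.

Consequently, for general $t \in C(\R)$ there is a point $w$ with $\gamma(t) \in T_w$ and $[\gamma(t)] \neq [\gamma(w)]$,
and we may assume that $w$ avoids any given finite set. By Lemma \ref{lem:positive}, the point $w$ is real.
For all but finitely many real $w$, some point $q = \{w,s\}$ of $\Sigma$ is regular.
The nonnegative function $\gamma(t) \cdot f$ vanishes at $q$, so $\gamma(t) \in T_w \cap N_q$.
This contradicts \eqref{eq:bidual}.
\end{proof}

We refer to \cite[\S 2.4]{GH} for the associated curves of a projective curve. A point of a curve spanning $\C\PP^n$ is
{\em ordinary} if the orders of vanishing of linear forms at that point are $0,1,\ldots,n$.
Let $\omega(z) \in \wedge^3 V_\C^*$ be a nowhere zero local representative of the osculating plane of $\gamma$.
Let $d_1$ and $d_2$ be the degrees of the maps $[\eta]$ and $[\omega]$.

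We shall count zeros on the {\em antidiagonal} $\Delta' = \{(z,\bar z)\} \subset C \times C$, oriented by $z$.
Up to sign, its intersection number with $\Delta$ is the Lefschetz number of the conjugation, which is $\chi(C(\R)) = 0$.
Conjugation reverses orientation. So, for any line bundles $\mathcal{L},\mathcal{L}'$ on $C$ and any integer $k$,
\begin{equation}
\label{eq:degree}
\deg\, (\mathcal{L} \boxtimes \mathcal{L}')(-k\Delta)|_{\Delta'} \,\,=\,\, \deg \mathcal{L} - \deg \mathcal{L}'.
\end{equation}

\begin{lemma}
\label{lem:degrees}
All real points of $\gamma$ are ordinary, and $d_1 = d_2$. For distinct $s,t$ in the same
component of $C(\R)$, we have $\gamma''(s) \cdot f(s,t) \neq 0$.
\end{lemma}

\begin{proof}
Let $0 < a_1 < a_2 < a_3 < a_4$ be the orders of vanishing at a real point $t$. There $\nu$ has order $a_1-1$, and
$\gamma \wedge \gamma' \wedge \gamma'' \wedge \gamma'''$ has order $a_1+a_2+a_3-6$.
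Lemma \ref{lem:base} and \eqref{eq:taylor} give
$$ (a_2-2) + (a_3-3) \,=\, a_1 - 1 . $$
Each summand on the left is at least $a_1-1$, so $(a_1,a_2,a_3) = (1,2,3)$.
By \eqref{eq:taylor}, the vector $\delta(z) = f(z,z)$ is annihilated by $\gamma,\gamma',\gamma'',\gamma'''$.
Hence $\delta'$ is annihilated by $\gamma,\gamma',\gamma''$, and $\gamma''' \cdot \delta' = -\gamma'''' \cdot \delta$.
The diagonal is embedded in $\Sym C$ and $f$ is an immersion, so $\delta(t)$ and $\delta'(t)$ are independent.
Therefore $\gamma''''(t) \cdot \delta(t) \neq 0$, which means that $a_4 = 4$.

At a point of $\tilde \Sigma \setminus \Delta$, the space $T_z + T_w$ has dimension four by Lemma \ref{lem:base}.
It annihilates $f$, so it does not annihilate $f_z$. Now \eqref{eq:fz} gives $\lambda'(z) \cdot f \neq 0$.
Taking $\lambda = \gamma'$ at a real point, we get the last assertion. We also see that
$\gamma,\lambda,\lambda'$ are independent at $z$, that they span the osculating plane, and that
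$\omega(z) \wedge \eta(w) \neq 0$.

Near a real point we may take $\eta = \gamma \wedge \gamma'$ and $\omega = \eta \wedge \gamma''$. Then
$$ \omega(z) \wedge \eta(w) \,=\, \frac{(w-z)^6}{144}\,
(\gamma \wedge \gamma' \wedge \cdots \wedge \gamma'''')(z) \,+\, O\bigl((w-z)^7\bigr), $$
and the leading coefficient is nonzero. After division by the sixth power of the equation of $\Delta$, the section
$\omega(z) \wedge \eta(w)$ thus has no zeros on $\Delta'$. By \eqref{eq:degree}, we have $d_2 - d_1 = 0$.
\end{proof}

By the {\em real zeros} of a vector $x \in V$ we mean the zeros of $\gamma \cdot x$ on $C(\R)$,
counted with multiplicity.

\begin{lemma}
\label{lem:convex}
Every nonzero $x \in V$ has at most four real zeros.
\end{lemma}

\begin{proof}
Fix $t \in C(\R)$. The function $\gamma(t) \cdot f$ vanishes on the circle $\Gamma_t \subset \Sigma$
of pairs that contain $t$. We claim that it has no other zeros near $\Gamma_t$.
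Near $\{t,s\}$ with $s \neq t$, it is a unit times $(z-t)^2$. Indeed, at $z=t$ we have
$\gamma(t) \cdot f_z = 0$ and $\gamma(t) \cdot f_{zz} = \gamma''(t) \cdot f \neq 0$.
For $(z,w)$ near $(t,t)$, the function $r \mapsto \gamma(r) \cdot f(z,w)$ has exactly four zeros
near $t$, since $t$ is ordinary. They are $z,z,w,w$, and the claim follows. By (T2), the zero set
of $\gamma(t) \cdot f$ on $M$ is exactly $\Gamma_t$. In view of Lemma~\ref{lem:degrees}, we conclude that,
for $s,t$ in the same component of $C(\R)$,
\begin{equation}
\label{eq:zeros}
\gamma \cdot f(s,t) \geq 0 \hbox{ on } C(\R), \hbox{ and the real zeros of $f(s,t)$ are exactly } s,s,t,t.
\end{equation}
Moreover, by Lemmas \ref{lem:base} and \ref{lem:degrees}, any vector that has these four zeros is a multiple of $f(s,t)$.

We next show that $C(\R)$ is connected. For a component $C_1$, consider the closed pointed cone
$K = \{x \in V : \gamma \cdot x \geq 0 \hbox{ on } C_1\}$. A vector in $K$ with fewer than four zeros
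on $C_1$ has either none or one double zero. It can be perturbed within $K$ in a linear space of dimension
at least three, so it is not extreme. Hence $K$ is generated by the vectors $f(s,t)$ with $s,t \in C_1$.
By \eqref{eq:zeros}, a nonzero vector in $K$ has no real zeros outside $C_1$.
But $f(r,r)$ lies in $K$ for every $r \in C(\R)$. So $C(\R) = C_1$.

Suppose that $x \neq 0$ has at least five real zeros. The vector $x + c x_0$ has none for large $c$, and the
number of its real zeros is locally constant while they are all simple. Passing to the smallest $c \geq 0$ for which a
multiple zero occurs, we may assume that $x$ has a multiple zero $t$.
Let $W \subset V$ be the three-dimensional space of vectors with a multiple zero at $t$.
For distinct $s,s',t$, the real zeros of $x_1 = f(t,s) + f(t,s')$ are exactly $t,t$.
The quotients $(\gamma \cdot y)/(\gamma \cdot x_1)$, for $y \in W$, are analytic on $C(\R)$. They are the pullbacks of
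the affine functions under a map $C(\R) \to \R^2$. For each $r$, the quotient given by $y = f(t,r)$ is nonnegative and
vanishes only at $r$. So this map is injective, and no point of its image lies between two others.

The quotient given by $y = x$ has at least three zeros. They cannot be three distinct points,
since their images would be collinear. So one of them, say $r$, is multiple. Then $x$ is a multiple of $f(t,r)$,
which has only four real zeros. This is a contradiction.
\end{proof}

\subsection{Reduction to the twisted cubic}
Our last lemma concerns space curves only. The index count in its proof is a case of Klein's formula
for real plane curves \cite{Kle}, as extended to higher singularities by Schuh; see \cite{Wal}.
We derive the case that we need.

\begin{lemma}
\label{lem:cubic}
Let $C$ be a smooth connected real projective curve with $C(\R) \neq \emptyset$, and let $\xi : C \to \C\PP^3$ be a real
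morphism whose image spans $\C\PP^3$. Let $e_1$ and $e_2$ be the degrees of its curves of tangent lines and
osculating planes. Suppose that
\begin{itemize}
\item[(i)] every real plane meets $\xi$ in at most three points of $C(\R)$, counted with multiplicity;
\item[(ii)] the tangent lines at $z$ and $\bar z$ are skew for every nonreal $z \in C$;
\item[(iii)] $e_2 < e_1$.
\end{itemize}
Then $C$ has genus zero and $\xi$ has degree three.
\end{lemma}

\begin{proof}
Let $u : C \to (\C\PP^3)^\vee$ be the curve of osculating planes. It spans the dual space and has degree $e_2$.
Its tangent lines are dual to those of $\xi$, so they have degree $e_1$ and satisfy (ii). By biduality,
its curve of osculating planes is $\xi$. By (i), all real points are ordinary for $\xi$, and hence also for $u$.
Let $\theta(z)$ be a nowhere zero local representative of the tangent line of $u$.
For a real point $x \in (\C\PP^3)^\vee$, we consider
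$$ F_x(z,w) \,=\, x \wedge \theta(z) \wedge u(w). $$
This section vanishes doubly along $\Delta$. We divide it by the square of the equation of $\Delta$ and
restrict it to $\Delta'$. By \eqref{eq:degree}, the result is a section $g_x$ of a line bundle of degree $e_1-e_2$ on $C$.
We now find its zeros and their indices.

Near a real point, we use a real coordinate and take $\theta = u \wedge u'$. The function
$D = x \wedge u \wedge u' \wedge u''$ is a unit times $x \cdot \xi$, and
$$ g_x(z) \,=\, \tfrac12 D(z) + \tfrac16 D'(z)(\bar z - z) + O(|\bar z - z|^2). $$
So the real zeros of $g_x$ are those of $x \cdot \xi$. At a simple zero $z=0$ of $x \cdot \xi$,
the linear part of $g_x$ is $D'(0)(2z+\bar z)/6$, and the index is $+1$.

Let $z_0$ be nonreal. By (ii), the tangent line of $u$ at $z_0$ contains no real point and lies in no real plane.
Together with $x$, it spans a nonreal plane $\Pi$. The section $g_x$ vanishes at $z_0$ exactly when
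$u(\bar z_0) \in \Pi$. In that case $x$, $u(z_0)$ and $u(\bar z_0)$ lie on the line $\Pi \cap \bar\Pi$.
Conversely, if these three points are collinear, then $g_x(z_0) = 0$.

To compute the index of such a zero, use a coordinate centered at $z_0$, and let $c(z) \in \C^3$ be $u(z)$ modulo $x$.
For a suitable lift,
$$ c(z) \,=\, c_0 + z^m v + O(z^{m+1}), $$
where $c_0$ is real, $v$ is independent of $c_0$, and $m = m(z_0)$ is the multiplicity of $u$ at $z_0$.
View $\ell(z) = x \wedge \theta(z)$ as a linear form on $\C^3$. It annihilates $c(z)$. The kernel of
$\ell(0)$ is spanned by $c_0$ and $v$, and it is not real, so $\ell(0) \cdot \bar v \neq 0$.
Up to a unit, $g_x(z)$ equals
$$ \ell(z) \cdot \bigl(\,\overline{c(z)} - c(z)\bigr) \,=\, \bar z^m \,\ell(0) \cdot \bar v \,+\, O(|z|^{m+1}). $$
The zero is therefore isolated, and its index is $-m$.

Call $x$ {\em transverse} if all real zeros of $x \cdot \xi$ are simple. Such points are dense.
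For transverse $x$, let $r(x)$ be the number of real zeros, and let $n(x)$ be the sum of $m(z_0)$ over the nonreal zeros
of $g_x$. Adding the indices gives
\begin{equation}
\label{eq:klein}
e_1 - e_2 \,=\, r(x) - n(x).
\end{equation}

At a real point, choose real planes with $x \cdot \xi = z^3 + \cdots$ and $x' \cdot \xi = z + \cdots$.
By (i), the first has no other real zero. So, for small $\epsilon > 0$, the point $x + \epsilon x'$ is transverse and has $r = 1$.
Now \eqref{eq:klein} and (iii) give $e_1 - e_2 = 1$. By (i), it follows that $n(x) \leq 2$ for every transverse~$x$.

Suppose that $m(z_0) \geq 2$ at some nonreal point. Choose a real point $x$ on the line through $u(z_0)$ and $u(\bar z_0)$.
Then $g_x$ has isolated zeros of index $-m(z_0)$ at both $z_0$ and $\bar z_0$. The total index in small disks
around them does not change when $x$ is moved slightly. So a nearby transverse point has $n \geq 4$, which is impossible.

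Hence $u$ is an immersion, and $u \wedge du$ has no zeros. If $g$ is the genus of $C$, this gives
$e_1 = 2e_2 + 2g-2$. Since $e_1 = e_2+1$, we get $e_2 = 3-2g$. A curve spanning three-space has degree at least three.
So $g=0$ and $u$ is a twisted cubic. The same then holds for its dual $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that \eqref{eq:sigma} leads to case (b). Fix $t \in C(\R)$, and let
$\xi : C \to \C\PP^3$ be the projection of $\gamma$ from the point $\gamma(t)$. We check the
hypotheses of Lemma~\ref{lem:cubic}.

First, $\gamma(t) \notin T_z$ for all $z \neq t$. For nonreal $z$ this is Lemma \ref{lem:positive}, and for real $z$
it follows from \eqref{eq:zeros} applied to $f(z,z)$. The plane sections of $\xi$ are thus the
hyperplane sections of $\gamma$ through $\gamma(t)$, with one copy of $t$ removed.
So $\deg \xi = \deg \gamma - 1$, and (i) follows from Lemma \ref{lem:convex}.

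For nonreal $z$, Lemmas \ref{lem:positive} and \ref{lem:base} give
$\gamma(t) \wedge \eta(z) \wedge \eta(\bar z) \neq 0$. This is (ii).

The tangent lines and osculating planes of $\xi$ are represented by $\gamma(t) \wedge \eta(z)$ and
$\gamma(t) \wedge \omega(z)$. Since $t$ is ordinary, these vanish at $z = t$ to orders two and three.
The first has no other zero. By Lemma \ref{lem:degrees},
$$ e_2 \,\leq\, d_2 - 3 \,<\, d_1 - 2 \,=\, e_1 . $$
This is (iii).

We conclude that $C$ has genus zero and that $\gamma$ has degree four. Since $C(\R) \neq \emptyset$,
there are real isomorphisms $C \simeq \C\PP^1$ and $V \simeq V_4$ under which $\gamma(z)$ is evaluation at $z$.
Then $\Sigma = \PP(V_2)$, and $X(z,w)$ is the binary quartic with double roots at $z$ and $w$.
So $X(Q) = [Q^2]$. The affine hyperplane containing $f(M)$ has an equation $L=1$, and $L$ vanishes at no
nonzero square. After changing the sign of the isomorphism $V \simeq V_4$ if necessary, $L$ is positive on
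nonzero squares. By \eqref{eq:bidual}, the map $f \circ \zeta^{-1}$ is \eqref{eq:veronese}.
\end{proof}

\section{Further Examples and a Question}

\subsection{M\"obius bands}
The rigidity of the Veronese surface in $\R^5$ can be derived by local differential geometry
near one extreme point \cite{LP, NT}. No such argument is possible in $\R^4$.
Let $V$ be a five-dimensional space of analytic functions on the circle in which every nonzero
function has at most four zeros, counted with multiplicity. Any analytic $C^4$-small perturbation of the trigonometric
polynomials of degree at most two will do. Let $\gamma(t) \in V^*$ be evaluation at $t$.
For $s \neq t$, let $f(s,t) \in V$ be the function of integral one with double zeros at $s$ and $t$.
It is nonnegative, and $\gamma''(s) \cdot f(s,t) \neq 0$.

The equations \eqref{eq:fz} show that $f$ embeds an open M\"obius band. All its points are
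hyperbolic, and the binormals $\gamma(s)$ and $\gamma(t)$ support the entire band.
These bands depend on arbitrary functions. By Theorem \ref{thm:main}, such a band is an open subset of a closed tight
analytic surface only when $\gamma$ is a rational normal quartic.

\subsection{Smooth projective planes}
At an elliptic point, $\II_h$ is indefinite for every nonzero real $h \in N_q$, and this condition is open in the $C^2$ topology.
Perturb \eqref{eq:veronese} by a $C^2$-small smooth normal field with compact support in the
elliptic disk. No nonconstant height function acquires a local minimum on that support. So every Morse height function still
has exactly one local minimum, and this property is equivalent to tightness \cite{CR}.
The new surface shares an open set with the projected Veronese surface but is different from it.
Thus the uniqueness in Theorem \ref{thm:main}(b) fails for smooth immersions.

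\subsection{Higher dimensions}
The standard embeddings of the complex, quaternionic and octonionic planes are characterized by
tightness in $\R^8$, $\R^{14}$ and $\R^{26}$ \cite{NT}. They project to tight embeddings in $\R^7$, $\R^{13}$ and $\R^{25}$.
We do not know whether these projections are the only substantial tight analytic immersions of highly connected
manifolds of dimension $4$, $8$ and $16$ in those spaces.

\end{document}
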